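\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cT}{\mathcal T}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\ft}{\mathfrak t}\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Map}{Map}
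\DeclareMathOperator{\Conf}{Conf}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Gr}{Gr}

\title[Hirzebruch genera of parabolic $G$-Higgs moduli spaces]
{Hirzebruch genera of moduli spaces of\\ parabolic $G$-Higgs bundles and flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14C30, 57R56}
\keywords{TQFT, Higgs bundles, flat connections, nilpotent orbits}

\begin{document}

\begin{abstract}
For every complex semisimple group $G$, we prove that the $\chi_y$-genera of the moduli spaces of generic parabolic $G$-Higgs bundles and flat connections, in genus at least two, are computed by a semisimple Topological Quantum Field Theory of finite rank. The same holds for the Higgs bundles of all real forms of inner type. The theory is a direct sum indexed by nilpotent orbits.
\end{abstract}
\maketitle

\section{Introduction}

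Let $\Sigma_g$ be the closed orientable surface of genus $g$ and let $G$ be a complex semisimple group. A parabolic structure $Q$ on $\Sigma_g$ consists of finitely many punctures, each with a conjugacy class of $G$. The local systems with these holonomies form the parabolic character variety. Once $\Sigma_g$ is given a complex structure, non-abelian Hodge theory identifies this space with a moduli space of logarithmic connections and with a moduli space of parabolic Higgs bundles. The identifications are not algebraic, and they do not preserve the Hodge structure of the character variety.

The $E$-polynomial of the character variety depends on $g$ and $Q$ in a rigid way. Frobenius' formula counts its points over a finite field as a sum over irreducible characters, and each term of the sum is a $(g-1)$-st power times one factor for each puncture. This is the basis of the arithmetic method of Hausel and Rodr\'iguez-Villegas \cite{HRV}, which has been applied to general reductive groups in \cite{KNWG}. Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GPLM} explained this pattern geometrically by a Topological Quantum Field Theory (TQFT). In \cite{GP}, Gonz\'alez-Prieto used it to treat arbitrary punctures for $\mathrm{SL}_2(\CC)$. He proposed to pass to other groups and, as a harder problem, to carry the TQFT over to flat connections and Higgs bundles.

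The virtual classes of these two moduli spaces vary with the complex structure, so a topological theory can only compute specializations of them. The published computations are essentially confined to type $A$. Garc\'ia-Prada and Heinloth \cite{GPH}, building on \cite{GPHS}, proved Hausel's conjectural formula \cite{Ha} for the Hirzebruch genus $\chi_y=E(y,1)$ of the $\mathrm{PGL}_n$-Higgs moduli space. For $\mathrm{GL}_n$, the Betti numbers and the virtual classes were later found by Schiffmann \cite{Sch}, Mellit \cite{Me} and Fedorov, Soibelman and Soibelman \cite{FSS}. These works use the category of coherent sheaves on the curve. For general $G$, the Hodge numbers are known for bundles with no Higgs field (see \cite{AB,LS}), and there are Verlinde formulas for indices twisted by a positive line bundle \cite{TW,HL}.

The aim of this paper is to solve the problem of \cite{GP} for the Hirzebruch genus and for all semisimple groups. We treat real forms at the same time. Fix an element $s$ of finite order in a maximal torus $T\subseteq G$ and a root of unity $\zeta$. Let $K=Z_G(s)^\circ$ and let $\fp\subseteq\fg$ be the $\zeta$-eigenspace of $\mathrm{Ad}(s)$. We consider $K$-bundles with a Higgs field taking values in $\fp$. The choice $s=1$, $\zeta=1$ gives $G$-Higgs bundles. If $\mathrm{Ad}(s)$ is an involution and $\zeta=-1$, we get the Higgs bundles of a real form of inner type, such as $\mathrm{Sp}_{2n}(\mathbb R)$ or the split form of $E_8$. Higher orders give cyclic Higgs bundles. The holonomies are $\exp(2\pi i\alpha_j)$, for weights $\alpha_j\in\ft=X_*(T)\otimes\QQ$, and the moduli space is denoted by $M(\Sigma_g,Q)$. Our main result is the following (Theorem \ref{thm:main}).

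\begin{theorem*}
There exist a finite set $I$ and algebraic functions $\Theta_\rho$ and $P_\rho(\alpha)$ of $y$, for $\rho\in I$ and $\alpha\in\ft$, depending only on $(G,s,\zeta)$, such that
$$
\chi_y\big(M(\Sigma_g,Q)\big)=\sum_{\rho\in I}\Theta_\rho^{\,g-1}\,P_\rho(\alpha_1)\cdots P_\rho(\alpha_k)
$$
for every $g\geq2$ and every generic parabolic structure $Q$ with weights $\alpha_1,\ldots,\alpha_k$. Thus these genera are computed by a monoidal semisimple TQFT of rank $|I|$. For $s=1$, $\zeta=1$, the same formula holds for the moduli space of flat connections.
\end{theorem*}

The rank has an explicit bound in terms of the centralizers of the nilpotent elements of $\fp$. It follows that the genera satisfy a linear recurrence in $g$ which is independent of the punctures. So do the Euler characteristics of the corresponding real character varieties (Corollary \ref{cor:rec}).

In Section \ref{sec:tqft}, we prove a gluing formula for the $\chi_y$-genera of configuration spaces of a curve, with coefficients in a finite gauge theory in the sense of Quinn \cite{Qu}. In Section \ref{sec:higgs}, we reduce the problem to the fixed points of the scaling action, and we introduce a stability parameter for them.

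In Section \ref{sec:walls}, we show that the genus of the fixed locus does not depend on this parameter. The reason, which we take from \cite{GPH}, is that the wall-crossing terms are divisible by the Jacobian. For large values of the parameter, only the gradings that come from $\mathfrak{sl}_2$-triples survive. The inequality used here is of the Arakelov--Milnor type studied in \cite{BCGT}.

Section \ref{sec:local} contains the main step. For $\mathrm{GL}_n$, the surviving objects are chains of Hecke modifications. In general, they are bundles for a possibly disconnected group $H$, with singularities at a moving set of points. Their stack may have infinitely many components of equal class, so its class need not converge. We show that the divergent part does not contribute to $\chi_y$, and we identify the rest with one of the partition functions of Section \ref{sec:tqft}. Section \ref{sec:frob} completes the proof and gives examples.

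Several questions remain open. The theorem concerns $\chi_y$, and it does not determine the individual Hodge or Betti numbers. The functions $\Theta_\rho$ and $P_\rho$ are constructed from local data, but we have closed expressions for them only for particular orbits. The twisted indices of three-dimensional gauge theories \cite{BFK} suggest that they are governed by Bethe equations, which we do not prove.

\section{Topological Quantum Field Theory for configurations of points}\label{sec:tqft}

All stacks are complex, locally of finite type, and have affine stabilizers. For $X$ of finite type we set
$$\chi_y(X)=\sum_{i,p}(-1)^i\dim\Gr_F^pH^i_c(X,\CC)\,y^p\in\ZZ(\!(y^{-1})\!).$$
This is a rational function of $y$. It is additive and multiplicative, and $\chi_y(\mathbb A^1)=y$. A separated Deligne--Mumford stack has the same genus as its coarse space. We use the same notation with coefficients in a variation of mixed Hodge structure. A \emph{finite local system} is a complex local system with finite monodromy, regarded as a variation of type $(0,0)$.

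\subsection{Labels and partition functions}
Let $\cT$ be a connected space with finitely many non-trivial homotopy groups, all of them finite, and let $\cL\cT$ be its free loop space. A \emph{label} is a finite local system on $\cL\cT$. There are finitely many irreducible labels, and we denote their number by $r(\cT)$. A label is \emph{rotation invariant} if it descends to the homotopy quotient of $\cL\cT$ by $S^1$.

Let $C$ be a smooth projective curve, possibly disconnected, with marked points $p_1,\ldots,p_k$ endowed with tangent directions. Let $\Sigma$ be the complement of small discs around them. Given labels $a_i$, we pull them back by restriction to the boundary circles and set
$$W(C;a_1,\ldots,a_k)=H^0\big(\Map(\Sigma,\cT),\,a_1\otimes\cdots\otimes a_k\big).$$
No direction is needed at a point with a rotation invariant label. These spaces only involve finite groupoids, so they form a finite local system as the curve and the points vary.

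Suppose that we cut $\Sigma$ along a parametrized circle. The mapping space of $\Sigma$ is obtained from that of the cut surface by homotopy pullback along the diagonal of $\cL\cT$. The direct image of the constant sheaf under the diagonal is $\bigoplus_b b\boxtimes b^\vee$, where $b$ runs over the irreducible labels. Hence
\begin{equation}\label{eq:cut}
W(\Sigma)=\bigoplus_b W(\Sigma_{\rm cut};b,b^\vee).
\end{equation}

Let $\cR=\bigcup_n\CC(\!(y^{-1/n})\!)[[U^{1/n},x]]$. A \emph{weighted label} is a formal direct sum of terms $y^pU^mx^l\,a[-i]$, where $a$ is a label placed in cohomological degree $i$. We require that each monomial occur finitely many times and that the monomials that occur be those of an element of $\cR$. We extend $W$ and $\chi_y$ multilinearly, with the Koszul sign rule.

Fix a rotation invariant weighted label $Y$ having no terms with $m=l=0$. For weighted labels $A_1,\ldots,A_k$, we define the \emph{partition function}
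$$
Z(C;A_1,\ldots,A_k)=\sum_{n\geq0}\chi_y\Big(\Conf_n(C-\{p_i\})/S_n,\ W(C;A_1,\ldots,A_k,Y,\ldots,Y)\Big)\in\cR,
$$
where the $n$ moving points carry the label $Y$. It is multiplicative under disjoint unions. It is also invariant under deformations of the marked curve, because the cohomology groups involved form variations of mixed Hodge structure.

\subsection{The gluing formula}

\begin{prop}\label{prop:glue}
There are elements $N_{bb'}\in\cR$, indexed by pairs of irreducible labels and depending only on $(\cT,Y)$, with the following property. If $C$ is obtained from $C'$ by identifying two additional marked points and smoothing the node, then
$$Z(C;A_1,\ldots,A_k)=\sum_{b,b'}N_{bb'}\,Z(C';A_1,\ldots,A_k,b,b').$$
\end{prop}

\begin{proof}
Let $C_t$ be the projective family over a disc given by the plumbing $zw=t$. Fix $n$ and a monomial. Let $\mathcal W$ be the extension by zero of $W$ from the relative configuration space over $t\neq0$ to the $n$-th fibre power of the family. Nearby cycles of mixed Hodge modules commute with projective direct images, and they preserve the ranks of $\Gr_F$ of a variation \cite{Sa}. Therefore the contribution of $C_t$ equals that of $H^*(C_0^n,\psi_t\mathcal W)$, compatibly with the action of $S_n$.

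Stratify $C_0^n$ by the set of coordinates that lie at the node, and suppose that there are $n_0$ of them. Near such a stratum, the family is the product of a constant family, containing the other $n-n_0$ points, and of the model
$$\{z_1w_1=\cdots=z_{n_0}w_{n_0}=t\}.$$
Apply \eqref{eq:cut} to the circles $|z|=\epsilon$ and $|w|=\epsilon$. This writes $\mathcal W$ as $\bigoplus_{b,b'}\mathcal W'_{bb'}\boxtimes\mathcal W^{\,n_0}_{bb'}$. Here $\mathcal W'_{bb'}$ is the extension by zero of the local system of $C'$ with $n-n_0$ moving points and additional labels $b,b'$. The factor $\mathcal W^{\,n_0}_{bb'}$ lives on the model and does not depend on $C'$ or on the $A_i$.

These decompositions are compatible as $\epsilon\to0$. Hence the restriction of $\psi_t\mathcal W$ to the stratum is $\bigoplus_{b,b'}\mathcal W'_{bb'}\otimes(\psi_t\mathcal W^{\,n_0}_{bb'})_0$, where the second factor is the stalk at the origin. Now take $S_n$-invariants and add up the strata. The formula follows with
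$N_{bb'}=\sum_{n_0}\chi_y\big((\psi_t\mathcal W^{\,n_0}_{bb'})_0^{S_{n_0}}\big)$.
\end{proof}

\begin{cor}\label{cor:trace}
There are square matrices $\mathbf\Theta$ and $\mathbf P(A)$ of size $r(\cT)$ over $\cR$ such that, for $C$ connected of genus $g\geq2$,
$$Z(C;A_1,\ldots,A_k)=\operatorname{Tr}\big(\mathbf\Theta^{g-1}\mathbf P(A_1)\cdots\mathbf P(A_k)\big).$$
The same holds with the $g-1+k$ factors in any order.
\end{cor}

\begin{proof}
Degenerate $C$ to a cycle formed, in any order, by $g-1$ elliptic curves and $k$ rational curves with one marked point each. Apply Proposition \ref{prop:glue} to one node at a time.
\end{proof}

\subsection{From traces to Frobenius formulas}
We will need to set $x=1$ and $U=1$. This is possible in the traces, but not necessarily in the matrices. We shall therefore only keep an identity satisfied by the traces.

Let $\mathsf S$ be a commutative semigroup and let $\theta$ be a function from $\mathsf S$ to a commutative ring. We say that $\theta$ has \emph{rank at most $r$} if
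\begin{equation}\label{eq:frob}
\sum_{\sigma\in S_{r+1}}\operatorname{sgn}(\sigma)\prod_{\text{cycles }\gamma\text{ of }\sigma}\theta\Big(\prod_{i\in\gamma}u_i\Big)=0\qquad\text{for all }u_0,\ldots,u_r\in\mathsf S.
\end{equation}
Traces of products of $r\times r$ matrices satisfy this identity, since the $(r+1)$-st exterior power of a free module of rank $r$ vanishes. The identity is preserved by ring homomorphisms and by passing to a subring that contains the values.

\begin{lem}\label{lem:pseudo}
A function of rank at most $r$ with values in an algebraically closed field of characteristic zero is a sum of at most $r$ multiplicative functions.
\end{lem}

\begin{proof}
Adjoin a unit to $\mathsf S$ and set $\theta(1)=r$. The identity \eqref{eq:frob} persists, because for $u_0=1$ its left side has the factor $\theta(1)-r$. Thus $\theta$ is a pseudocharacter of dimension $r$ of the semigroup algebra. Such a function is the trace of an $r$-dimensional semisimple representation \cite[Proposition 1.27 and Theorem 2.12]{Che}. The algebra is commutative, so the representation is a sum of characters.
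\end{proof}

\section{Parabolic Higgs bundles}\label{sec:higgs}

\subsection{Generalities}
Let $G,T,s,\zeta,K,\fp$ be as in the introduction. We identify $\ft$ with its dual by the Killing form $(\ ,\ )$. Let $C$ be a connected smooth projective curve of genus $g\geq2$. A parabolic structure is a set $Q=\{(p_1,\alpha_1),\ldots,(p_k,\alpha_k)\}$ with $k\geq1$, distinct points $p_j\in C$, and $\alpha_j\in\ft$.

Let $\cC$ be the root stack of $C$ whose order at $p_j$ is the order of $\exp(2\pi i\alpha_j)$, and let $\omega$ be its canonical bundle. It has \'etale Galois covers $\tilde C\to\cC$ by curves, of arbitrarily divisible degree. A \emph{Higgs bundle} is a $K$-bundle $E$ on $\cC$, with isotropy at $p_j$ conjugate in $K$ to $\exp(2\pi i\alpha_j)$, together with a section $\varphi\in H^0(E(\fp)\otimes\omega)$. It is semistable if the induced $G$-Higgs bundle on $\tilde C$ is semistable. We write $\cM$ for the stack of semistable Higgs bundles and $M(\Sigma_g,Q)$ for its moduli space. By a flat connection we mean a connection on a $G$-bundle over $\cC$ with the same isotropy, and $\cM_{\rm dR}$ denotes their stack.

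\begin{defn}
The structure $Q$ is \emph{generic} if no product $\prod_j\exp(2\pi i\,w_j\alpha_j)$, with $w_j$ in the Weyl group of $G$, lies in the derived group of a proper Levi subgroup of $G$ containing $T$.
\end{defn}

We will use the following known results.
\begin{enumerate}
\item[(K1)] Let $D$ be an effective divisor on $\tilde C$. For a connected reductive group, the semistable $\omega(D)$-twisted Higgs bundles, or $t$-connections, of fixed degree form an open substack of finite type, with a quasi-projective good moduli space. The bundles associated to them by irreducible representations are semistable. Every object has a unique Harder--Narasimhan (HN) reduction, which maximizes the normalized degree, and these reductions define a $\Theta$-stratification \cite[Theorem 1 and Sections 2, 4]{FZ}.
\item[(K2)] For $D=0$, every orbit of the scaling action of $\CC^*$ on the moduli space of $t$-connections has a limit at $0$ \cite{Si}.
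\item[(K3)] Let $\CC^*$ act on a smooth separated Deligne--Mumford stack of finite type, with all limits at $0$. After passing to a finite cover of $\CC^*$, the stack decomposes into affine fibrations over the components of the fixed locus. Their ranks are those of the positive part of the tangent space \cite[Section 5]{AHR}.
\end{enumerate}

Suppose that $Q$ is generic. Then no reduction to a proper parabolic subgroup of $G$ has degree zero, so semistable objects are stable. The groups $\mathbb H^0$ and $\mathbb H^2$ of the deformation complex of a stable $G$-Higgs bundle vanish, and our deformation complex is a direct summand of it. Moreover, $\cM$ is affine over the semistable stack of $\tilde C$. Hence $\cM$ is a smooth separated Deligne--Mumford stack of finite type.

Up to a finite cover, $\cM$ is a union of components of the fixed stack of a finite group acting on the stack of $\tilde C$. By the slice theorem \cite{AHR} and Luna's finiteness theorem for fixed loci \cite{Lu}, the induced map of moduli spaces is finite. Therefore limits exist in $\cM$, by (K2). The same statements hold for $t$-connections on $\cC$.

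\subsection{The fixed points}
For $h\in\ft$, a subscript $j$ will denote the $j$-eigenspace of $\ad h$. Set
$$L=Z_K(h),\qquad V=\fp_1.$$
A \emph{pair} is an $L$-bundle $E$ on $\cC$, with isotropy as above, together with $\varphi\in H^0(E(V)\otimes\omega)$. Its \emph{type} $d$ consists of the degree $\deg E\in\ft$, which is central in $L$, and of the $L$-conjugacy classes of the isotropy. Let $F_{h,d}$ be the stack of pairs of type $d$ whose Higgs bundle is semistable, and let
$$a(d)=\sum_{j<0}\Big(\chi\big(E(\fp_{j+1})\otimes\omega\big)-\chi\big(E(\fk_j)\big)\Big).$$
By Riemann--Roch, this integer only depends on the type. These definitions make sense for any $Q$.

\begin{prop}\label{prop:BB}
If $Q$ is generic, then $\chi_y(\cM)=\sum_{h}\sum_d y^{a(d)}\chi_y(F_{h,d})$, where $h$ runs over $\ft$ modulo the Weyl group of $K$. If moreover $s=1$ and $\zeta=1$, then $\chi_y(\cM_{\rm dR})=\chi_y(\cM)$.
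\end{prop}

\begin{proof}
At a fixed point, the scaling of $\varphi$ is realized by a rational one-parameter group of automorphisms of $E$. It is unique because the automorphism group of $(E,\varphi)$ is finite. It reduces $E$ to some $Z_K(h)$, so the fixed locus is $\bigsqcup F_{h,d}$. The summand $E(\fk_j)\to E(\fp_{j+1})\otimes\omega$ of the deformation complex has weight $-j$, and (K3) gives the first formula.

The stack of $t$-connections is $\cM\sqcup(\cM_{\rm dR}\times\CC^*)$. It has the same fixed locus as $\cM$, with one more positive direction. Hence $\chi_y(\cM)+(y-1)\chi_y(\cM_{\rm dR})=y\,\chi_y(\cM)$.
\end{proof}

From here to the end of Section \ref{sec:local}, we fix $h$ and allow $Q$ to be arbitrary.

\subsection{A stability parameter}
A \emph{filtration} of a pair consists of $\lambda\in\ft$ and a reduction of $E$ to the parabolic subgroup $P_\lambda\subseteq L$ such that $\varphi$ takes values in $V^{\lambda\geq0}$. Its graded object is a pair for $(L^\lambda,V^{\lambda=0})$. If the graded object has degree $\delta\in\ft$, we set, for rational $c\geq0$,
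$$w_c(\lambda)=(\lambda,\delta-ch).$$
A pair is \emph{$c$-semistable} if $w_c\leq0$ for all its filtrations. Let $F^c_d$ be the stack of $c$-semistable pairs of type $d$. For a graded object, $c$-semistability will refer only to the cocharacters of the derived group of $M=Z_G(\lambda)$.

\begin{lem}\label{lem:HN}
We have $F^0_d=F_{h,d}$, and $\bigsqcup_dF_d^c$ is of finite type. Every pair has a unique $c$-HN filtration. It is characterized by two conditions: its graded object is $c$-semistable, and $\lambda$ is the orthogonal projection of $\delta-ch$ to the centre of $\operatorname{Lie}M$. Every other filtration satisfies $w_c(\lambda')\leq|\lambda||\lambda'|$. The pairs with $|\lambda|\leq n$ form an open substack of finite type, which is a finite union of HN strata.
\end{lem}

\begin{proof}
Choose an integer $q>0$ with $qh$ integral, a cover $\tilde C$ of degree $N$ with $cN/q\in\ZZ$, and an effective divisor $D$ of degree $cN/q$ on it. Pull $E$ back to $\tilde C$ and twist it by $\mathcal O(-D)$ through the central cocharacter $qh$. We obtain an $\omega(qD)$-twisted $G$-Higgs bundle $(E^c,\varphi)$, on which a filtration has degree $N(\delta-ch)$.

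The automorphisms of $E^c$ given by $s$ and $qh(\CC^*)$ rescale $\varphi$, so they preserve its HN reduction. They are semisimple and commute, so they lie in a common maximal torus of the corresponding parabolic subgroup. That torus is contained in $L$. Hence the HN reduction comes from a filtration of the pair over $\tilde C$. It is the unique maximizer of $w_c(\lambda)/|\lambda|$, and this function does not involve $D$. It is therefore Galois invariant and descends to $\cC$.

All the claims now follow from (K1). For the finiteness statements, note that extension of the structure group from $L$ to $G$ is a morphism of finite type, because $G/L$ is affine.
\end{proof}

\section{The absence of wall-crossing}\label{sec:walls}

\subsection{Varying the parameter}

\begin{lem}\label{lem:jac}
Let $\cZ$ be a locally closed substack, of finite type, of the graded objects of $c$-HN type $\lambda\neq0$. Suppose that $\cZ$ is invariant under twisting by $\Jac(C)$ through an integral multiple of $\lambda$. Then the stack of pairs whose HN graded object lies in $\cZ$ has $\chi_y=0$.
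\end{lem}

\begin{proof}
The filtered pairs with a given graded object $(E,\varphi)$ are built by successive extensions. These are governed by the complexes
$$E(\fl^{\lambda=\mu})\longrightarrow E(V^{\lambda=\mu})\otimes\omega,\qquad \mu>0.$$
By Serre duality, a non-zero class in the dual of $\mathbb H^2$ is a section of $E(\fg_{-1}^{\lambda=-\mu})$ that commutes with $\varphi$. With the notation of Lemma \ref{lem:HN}, it gives a $\varphi$-invariant subsheaf $\mathcal O(qD)\subseteq E^c(\fg^{\lambda=-\mu})$ of degree $cN\geq0$. But the target is a semistable Higgs bundle of slope $-N\mu<0$. Hence $\mathbb H^2=0$.

The stack in the statement is therefore a tower of torsors under vector bundle stacks over $\cZ$. On each component of $\cZ$, this multiplies $\chi_y$ by a power of $y$.

It remains to see that each component has $\chi_y=0$. A character of $L^\lambda$ that is non-trivial on $\lambda$ maps the component to a $\Jac(C)$-torsor. This map is equivariant with respect to an isogeny. The component is thus $(\cZ_0\times\Jac(C))/\Delta$, where $\cZ_0$ is a fibre and $\Delta$ is a finite group of translations. Translations act trivially on $H^*(\Jac(C))$, and $\chi_y(\Jac(C))=0$.
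\end{proof}

Call a filtration \emph{elementary} if $\lambda$ is Weyl conjugate to a fundamental coweight of $G$. Any $\lambda$ can be written as $\sum b_i\varpi_i$, with $b_i>0$ and $\varpi_i$ fundamental coweights of a single chamber. The weights of $V$ are roots of $G$. Hence a filtration of type $\lambda$ induces elementary filtrations of types $\varpi_i$, and $w_c(\lambda)=\sum b_iw_c(\varpi_i)$. For the $c$-HN filtration we have
\begin{equation}\label{eq:pos}
w_c(\varpi_i)=(\varpi_i,\lambda)>0\quad\text{for all }i.
\end{equation}

\begin{prop}\label{prop:wall}
The genus $\chi_y(F^c_d)$ does not depend on $c\geq0$.
\end{prop}

\begin{proof}
For elementary filtrations, the numbers $(\varpi,\delta)$ have bounded denominators and $(\varpi,h)$ takes finitely many values. So the values of $c$ at which some $w_c(\varpi)$ changes sign form a discrete set of rational numbers. It is enough to compare $c$ with a value $c'$ such that the segment joining them contains no such value, except possibly $c$.

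In that case $F_d^{c'}\subseteq F_d^c$. Take a pair in the difference and consider its $c'$-HN filtration. By \eqref{eq:pos} we have $w_c(\varpi_i)\geq0$, and so $w_c(\varpi_i)=0$ for all $i$. A pair with such a filtration is $c$-semistable if and only if its graded object is. This condition is open and invariant under twisting. The difference is thus a finite union of stacks to which Lemma \ref{lem:jac} applies.
\end{proof}

\subsection{The limit of large parameter}
The group $L$ has finitely many orbits in $V$, and every $v\in V$ is part of an $\mathfrak{sl}_2$-triple $(v,2h_v,v^-)$ with $h_v\in\fl$, unique up to conjugation \cite{Vi}. We allow the zero triple. We say that $h$ is of \emph{nilpotent type} if $h=h_v$ for some $v\in V$. Modulo the Weyl group of $K$, these $h$ correspond to the nilpotent $K$-orbits in $\fp$, so there are finitely many. For such an $h$, define a polynomial on $V$ by
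$$f_h(v)=\prod_{j>0}\det\big((\ad v)^{2j}:\fg_{-j}\to\fg_j\big)^{2j}.$$
It is a relative invariant with character $2(h,\cdot)$, and it does not vanish when $h_v=h$. If $f_h(v)\neq0$, then $\ad v:\fl\to V$ is onto. Hence $V^\circ=\{f_h\neq0\}$ is a single orbit. It is affine, so $V^\circ=L/H$ with $H$ reductive.

Let $X_d$ be the stack of pairs of type $d$ for which $f_h(\varphi)$ is not identically zero. If $h$ is not of nilpotent type, we set $X_d=\emptyset$. Every filtration of a pair in $X_d$ satisfies $(\lambda,h)\geq0$, because $f_h(\lambda(t)v)$ has a limit as $t\to0$.

\begin{lem}\label{lem:JM}
There are constants $\epsilon>0$ and $b$ such that every pair of type $d$ outside $X_d$ has a filtration with $\lambda\ne0$ and $w_c(\lambda)\geq(\epsilon c-b)|\lambda|$ for all $c$.
\end{lem}

\begin{proof}
Suppose that $\varphi$ lies generically in the orbit of $v$, where $h_v\in\ft$ and $\lambda=h_v-h\neq0$. The stabilizer of $v$ is contained in $P_{h_v}=P_\lambda$. So $\varphi$ defines a generic reduction of $E$ to $P_\lambda$, which extends to a filtration over $\cC$. The polynomial $f_{h_v}$ is not identically zero on the graded Higgs field. Taking degrees,
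$$2(h_v,\delta)+\deg f_{h_v}\cdot\deg\omega\geq0.$$
Since $\lambda$ commutes with $v$ and $2h_v=[v,v^-]$, we have $(\lambda,h_v)=0$. Therefore
$w_c(\lambda)=(h_v,\delta)-(h,\deg E)+c|\lambda|^2$. There are finitely many orbits, and the lemma follows.
\end{proof}

For $n\geq 0$, let $X_d^{\leq n}\subseteq X_d$ consist of the pairs such that $(\lambda,\delta)\leq n|\lambda|$ for all the filtrations with $(\lambda,h)=0$.

\begin{prop}\label{prop:limit}
The $X_d^{\leq n}$ are open substacks of finite type that exhaust $X_d$, and
$$\chi_y(X_d^{\leq n})=\chi_y(F_{h,d})\quad\text{for all }n.$$
In particular, $\chi_y(F_{h,d})=0$ unless $h$ is of nilpotent type.
\end{prop}

\begin{proof}
We first show that $X_d^{\leq n}$ is bounded. Let $\mu\in\ft$ be the HN type of the underlying $L$-bundle. With respect to the HN reduction, $\varphi$ only involves the weights $\beta$ of $V$ with $(\beta,\mu)\geq-\deg\omega$. Consider the polyhedral cone of those $\lambda$ that are dominant for $L$, central in $L^\mu$, non-negative on these weights and orthogonal to $h$. Each rational point $\lambda$ of the cone defines a filtration with $(\lambda,\delta)=(\lambda,\mu)$.

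Only finitely many cones arise, and $\mu$ satisfies the linear conditions defining its cone up to a bounded error. Hence its distance to the cone is bounded by a constant $b'$. The nearest point $\lambda$ of the cone satisfies $|\lambda|^2=(\lambda,\mu)\leq n|\lambda|$. Thus $|\mu|\leq n+b'$, as required.

On a bounded family, the ratios $(\lambda,\delta)/|\lambda|$ are bounded above. This gives the exhaustion. It also shows that, for $c\gg0$, every elementary filtration of a pair in $X_d^{\leq n}$ with $(\varpi,h)>0$ has $w_c(\varpi)<0$. By \eqref{eq:pos}, the $c$-HN type of such a pair is orthogonal to $h$, and so $|\lambda|^2=w_c(\lambda)\leq n|\lambda|$.

Conversely, let $c\gg0$ and take a pair of type $d$ whose $c$-HN type has $|\lambda|\leq n$. It lies in $X_d$ by Lemma \ref{lem:JM}, and then in $X_d^{\leq n}$ by Lemma \ref{lem:HN}. Hence $X_d^{\leq n}$ is open, and it is the union of $F_d^c$ and finitely many whole HN strata. We conclude by Lemma \ref{lem:jac} and Proposition \ref{prop:wall}.
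\end{proof}

\section{Computation of the nilpotent contributions}\label{sec:local}

In this section $h$ is of nilpotent type. We write $f=f_h$, $\Gamma=\pi_0(H)$, $X=\bigsqcup_dX_d$ and $X^{\leq n}=\bigsqcup_dX_d^{\leq n}$. Let $m(d)=2(h,\deg E)+\deg f\cdot\deg\omega$ be the degree of the divisor of $f(\varphi)$. Our goal is to compute the finite sum
$$\xi_h(U)=\sum_dU^{m(d)}y^{a(d)}\chi_y(F_{h,d}).$$

Fix an integer $\nu>0$ that is divisible by the order of every finite group of coinvariants $\pi_1(H^\circ)_{\Gamma'}$, for $\Gamma'\subseteq\Gamma$. Let $\cT_h$ be the space obtained from $BH$ by killing $\nu\pi_2$ and all the $\pi_i$ with $i\geq3$. Thus
$$\pi_1(\cT_h)=\Gamma,\qquad\pi_2(\cT_h)=\pi_1(H^\circ)/\nu.$$
We also set $R_j=\pi_{2j}(BH)\otimes\CC$ for $j\geq1$. These are representations of $\Gamma$, and almost all of them vanish.

\subsection{Jets at the singular points}
Fix a theta characteristic of $C$ and twist $E$ by it through the cocharacter $2h$. Let $S\subseteq C$ consist of the punctures and the zeros of $f(\varphi)$. Over $C-S$, the field $\varphi$ becomes a reduction of the twisted bundle to an $H$-torsor.

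Let $v\in V[[t]]$ be a germ with $\operatorname{ord}f(v)=m$. A power of $f$ annihilates the cokernel of the action map $\fl\otimes\mathcal O_V\to V\otimes\mathcal O_V$. So there is an integer $e=e(m)$ with $t^eV[[t]]\subseteq\fl[[t]]\cdot v$. Fix $\ell=\ell(m)>\max(m,2e)$. By Newton's method, any germ congruent to $v$ modulo $t^\ell$ is conjugate to $v$ by an element of $L[[t]]$ congruent to $1$ modulo $t^{\ell-e}$. For $m\geq1$, we set
$$\cY_m=\Big[\{v\in V[t]/t^\ell:\operatorname{ord}f(v)=m\}\big/L(\CC[t]/t^\ell)\Big].$$
Using equivariant germs on the ramified disc, we define in the same way stacks $\cY_{\alpha,m}$ of jets at a puncture of weight $\alpha$. Here $m\geq0$ is rational, with denominator dividing the order of the puncture. All these stacks are of finite type.

Restricting a convergent representative of a jet to a small circle gives a loop in $BH$. The choices involved form a contractible space. We obtain maps of homotopy types $\partial:\cY\to\cL BH\to\cL\cT_h$.

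Now fix the orders of $f(\varphi)$ at the punctures and the multiset of its orders at the other zeros. Let $J$ be the stack of the sets $S$ together with jets of the prescribed orders. It is a bundle over a configuration space, with fibre a product of stacks $\cY$. The corresponding part of $X$ maps to $J$, and we denote the fibre over $u\in J$ by $X_u$. Let $\Sigma$ be the complement of small discs around $S$. Its boundary is non-empty, because $k\geq1$.

\begin{lem}\label{lem:fibre}
There is a finite stratification of $J$ such that the following statements hold in families over each stratum.
\begin{enumerate}
\item The fibre $X_u$ is smooth. It has the homotopy type of the space of maps $\Sigma\to BH$ with boundary values $\partial u$.
\item In each component of $X_u$, the codimension of the complement of $X^{\leq n}$ tends to infinity with $n$.
\item The homology of a component, with its mixed Hodge structure, is the graded symmetric algebra on the spaces $H_c^i(C-S,R_j)(j)$, placed in degrees $2j-i>0$. Here $R_j$ is twisted by the $\Gamma$-torsor of the component.
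\end{enumerate}
\end{lem}

\begin{proof}
Let $D_u=\sum_{p\in S}\ell_p\,p$ be the divisor along which the jets are taken. The deformations that preserve the jets are governed by the complex $E(\fl)(-D_u)\to E(V)\otimes\omega(-D_u)$. It is generically surjective, so $\mathbb H^2=0$. Hence the map to $J$ is smooth, and
\begin{equation}\label{eq:dim}
\dim X_u=\chi\big(E(V)\otimes\omega(-D_u)\big)-\chi\big(E(\fl)(-D_u)\big).
\end{equation}

Choose germs $v_p$ with jets $u$. By our choice of $\ell$, a pro-unipotent group acts transitively on the germs with these jets. Consider the stack of $H$-torsors on $C-S$ that are identified on the punctured formal discs with the torsors of the $v_p$, modulo deep congruence subgroups. By formal gluing, $X_u$ is related to this stack by maps whose fibres are affine spaces or classifying stacks of unipotent groups.

An $H$-torsor on a punctured formal disc extends to a root stack of the disc. So the latter stack parametrizes $H$-torsors on an orbifold curve, with level structure along $S$. This construction can be performed at a generic point of an atlas of $J$, after a finite extension. By Noetherian induction, it can be performed in families over the strata of a finite stratification.

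Now we use the description of Atiyah and Bott \cite{AB}. Each component of the stack of torsors is an affine space of $\bar\partial$-operators modulo a gauge group. This gives (1). The codimensions of its HN strata tend to infinity, and every bounded family lies in some $X^{\leq n}$. This gives (2).

Finally, $BH^\circ$ is rationally the product of the Eilenberg--MacLane spaces of its even homotopy groups, compatibly with $\Gamma$. Hence the cohomology of a component is freely generated by the slant products of the universal characteristic classes with $H_*(\Sigma,\partial\Sigma;R_j^\vee)$, in positive degrees. The level structure makes these classes relative along $S$, and they are of type $(j,j)$. Dualizing, we get (3).
\end{proof}

\subsection{The divergent components}
Over a smooth connected stratum of $J$, consider the finite covering that parametrizes the $\Gamma$-torsors on $\Sigma$ with the given boundary values. Let $J'$ be one of its components, and let $\Gamma'\subseteq\Gamma$ be the monodromy group of the corresponding torsors. By Lemma \ref{lem:fibre}, the components of $X_u$ with a given $\Gamma$-torsor form a principal homogeneous set $\Omega$ under
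$$\Pi=H^2(\Sigma,\partial\Sigma;\pi_1(H^\circ))=\pi_1(H^\circ)_{\Gamma'}.$$
This set is infinite whenever $\fa=\Pi\otimes\CC\cong R_1^{\Gamma'}$ is non-zero. If $BH$ is replaced by $\cT_h$, then $\Omega$ is replaced by the finite set $\Omega/\nu=\Omega/\nu\Pi$.

The fundamental group of $J'$ acts on $\Omega$ by affine maps, whose linear parts come from the normalizer of $\Gamma'$ in $\Gamma$. The orbits are finite, because each component of the geometric generic fibre is defined over a finite extension. Since $\Pi$ is finitely generated, the action factors through a finite group $\Phi$. We say that $w\in\Phi$ is \emph{elliptic} if $\det(1-w\,|\,\fa)\neq0$. An elliptic element has finitely many fixed points in $\Omega$. Each orbit $B\subseteq\Omega$ determines a finite covering of $J'$ and a part $X_B$ of $X$, which has connected fibres over that covering.

We will use the following observation twice. The Hodge structure $H^1(C)$ is constant, so $\chi_y$ only depends on it through its Hodge numbers. Therefore, inside any $\chi_y$, we may replace $\sum_i(-z)^i\Lambda^i(H^1(C)\otimes\fa)$ by the virtual finite local system with character
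\begin{equation}\label{eq:det}
w\longmapsto\det(1-zw\,|\,\fa)^g\,\det(1-zyw\,|\,\fa)^g.
\end{equation}
Note that $\fa\cong\fa^\vee$, since $\fa$ is defined over $\QQ$.

\begin{lem}\label{lem:ell}
If no elliptic element fixes a point of $B$, then $\chi_y(X_B\cap X^{\leq n})=0$ for all $n$.
\end{lem}

\begin{proof}
Let $T'$ be the largest central torus of $H^\circ$ fixed by $\Gamma'$. It acts by automorphisms on our $H$-torsors over $C-S$. Let $\mathcal J$ be the connected algebraic group of $T'$-bundles of degree zero on $C$, trivialized to a high order along $S$. It acts by twisting on each fibre of $X_B$. The subspace $H^1(C)\otimes\fa^\vee$ of the first cohomology of the fibre restricts injectively to the orbits, by its construction in Lemma \ref{lem:fibre}.

We claim that $\mathcal J$ preserves $X^{\leq n}$. Take a filtration with $(\lambda,h)=0$. Let $v\in V^{\lambda\geq0}$ be the value of $\varphi$ at a point of $C-S$, and let $v_0=\lim_{t\to0}\lambda(t)v$. Then $f(v_0)=f(v)\neq0$, so $\ad v_0$ maps $\fl^{\lambda>0}$ onto $V^{\lambda>0}$. The orbit of $v_0$ under the unipotent radical of $P_\lambda$ is thus open and closed in $v_0+V^{\lambda>0}$, and we may choose the frame so that $v=v_0$. Now $\lambda$ is a cocharacter of the stabilizer of $v$. It commutes with $T'$, so $T'$ preserves the filtration. Hence the filtrations orthogonal to $h$ of a pair and of its twists correspond to each other. They have the same degree because $\mathcal J$ is connected. This proves the claim.

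Consider the compactly supported cohomology of a fibre of $X_B\cap X^{\leq n}$. The space $H^1(C)\otimes\fa^\vee$ acts on it by cup product, and $H_1(\mathcal J)$ acts by contraction. The anticommutator of the two actions is the natural pairing. It follows that this cohomology is a free module over $\Lambda(H^1(C)\otimes\fa^\vee)$. After stratifying the base, its class is thus divisible by $\sum_i(-1)^i\Lambda^i(H^1(C)\otimes\fa)$. By hypothesis, the character \eqref{eq:det} with $z=1$ vanishes on the stabilizer of a point of $B$.
\end{proof}

If $H$ has a character of infinite order, then $0\neq R_1^\Gamma\subseteq\fa$ and there are no elliptic elements. In that case $\xi_h=0$, by Proposition \ref{prop:limit} and Lemma \ref{lem:ell}. From now on, we suppose that the character group of $H$ is finite.

Then a multiple of any character of $L$ is the character of an invertible function on $V^\circ=L/H$. Evaluating these functions on $\varphi$, we see that $\deg E+(2g-2)h$ is a sum of contributions of the jets at the points of $S$. Riemann--Roch and \eqref{eq:dim} now give
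\begin{equation}\label{eq:exp}
a(d)+\dim X_u=\kappa_0(g-1)+\sum_{p\in S}\kappa(u_p).
\end{equation}
Here $\kappa_0\in\QQ$, and $\kappa$ is a constructible function on each of the stacks $\cY_m$ and $\cY_{\alpha,m}$. It is invariant under changes of coordinate, and its denominators are bounded independently of $m$. Neither $\kappa_0$ nor $\kappa$ depends on the curve or on the other punctures. We refine the stratification of $J$ so that \eqref{eq:exp} is constant on each stratum.

\subsection{The Euler product}
On $J'$, consider the formal series of virtual variations
$$\cE(x)=\prod_{j\geq1}\ \sum_{l\geq0}(xy^{-j})^l\,\Sym^lR\Gamma_c(C-S,R_j).$$

\begin{lem}\label{lem:reg}
The series $\chi_y\big(J',\CC[\Omega/\nu]\otimes\cE(x)\big)$ lies in $\ZZ[x](\!(y^{-1})\!)$, and
$$\lim_{n\to\infty}\sum_B\chi_y(X_B\cap X^{\leq n})=y^{\dim X_u}\,\chi_y\big(J',\CC[\Omega/\nu]\otimes\cE(x)\big)\big|_{x=1}.$$
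\end{lem}

\begin{proof}
The factors of $\cE(x)$ with $j\geq2$ converge $y^{-1}$-adically, with coefficients that are polynomial in $x$. For $j=1$, we have $H^0_c=0$ and $H^2_c=\fa(-1)$, while $H^1_c$ surjects onto $H^1(C)\otimes\fa$ with some kernel $\mathcal N$. By \eqref{eq:det}, this factor may be replaced by
\begin{equation}\label{eq:one}
\det(1-xw\,|\,\fa)^{g-1}\,\det(1-xy^{-1}w\,|\,\fa)^g\,\sum_i(-x/y)^i\Lambda^i\mathcal N .
\end{equation}
This is a polynomial in $x$, which proves the first claim.

Let $\Omega'\subseteq\Omega$ be the finite set of points fixed by some elliptic element. By Lemma \ref{lem:ell}, only the orbits in $\Omega'$ contribute to the limit. By Lemma \ref{lem:fibre} and Poincar\'e duality, the limit is $y^{\dim X_u}\chi_y(J',\CC[\Omega']\otimes\cE')$, where $\cE'$ is $\cE(1)$ with the space $H^2_c(C-S,R_1)$ omitted. The effect of this omission on \eqref{eq:one} is to raise the exponent $g-1$ to $g$. It is therefore enough to check that
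$$
\#(\Omega')^w\cdot\det(1-w\,|\,\fa)^g=\#(\Omega/\nu)^w\cdot\det(1-w\,|\,\fa)^{g-1}\qquad\text{for all }w\in\Phi .
$$

If $w$ is not elliptic, both sides vanish because $g\geq2$. Suppose that $w$ is elliptic. The group of coinvariants $\Pi_w$ is finite, and it is the group of coinvariants of $\pi_1(H^\circ)$ under a subgroup of $\Gamma$. So it is killed by $\nu$, and $(\Pi/\nu)_w=\Pi_w$. The obstructions to the existence of a fixed point in $\Omega$ and in $\Omega/\nu$ are thus the same element of $\Pi_w$. If this element vanishes, the numbers of fixed points are $\#\Pi^w$ and $\#(\Pi/\nu)^w=\#\Pi_w$, respectively. Finally, $\#\Pi_w=\#\Pi^w\cdot\det(1-w\,|\,\fa)$.
\end{proof}

We can now define the labels. Let $\cY$ be one of the stacks of jets and let $\gamma\in\cL\cT_h$. Let $\mathcal K_\gamma$ be the finite local system on $\cY$ whose fibre at $u$ is $H^0$ of the space of paths from $\gamma$ to $\partial u$. As $\gamma$ varies, the spaces
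$$A(\cY)_\gamma=\bigoplus_{b,i,p}y^{b+p}\,\Gr_F^pH^i_c\big(\cY\cap\{\kappa=b\},\mathcal K_\gamma\big)[-i]$$
form a weighted label. It is rotation invariant for $\cY=\cY_m$, since $\partial$ commutes with the rotations of the disc. Let $\iota:\cT_h\to\cL\cT_h$ be the inclusion of the constant loops. We set
\begin{align*}
A(\alpha)&=\bigoplus_mU^mA(\cY_{\alpha,m}),\\
Y&=\bigoplus_{m\geq1}U^mA(\cY_m)\ \oplus\bigoplus_{(l_j)\neq0}x^{\sum l_j}\,y^{-\sum jl_j}\ \iota_*\Big(\bigotimes_j\Sym^{l_j}R_j\Big).
\end{align*}
Let $Z_h$ be the partition function of $(\cT_h,Y)$.

\begin{thm}\label{thm:local}
The series $Z_h(C;A(\alpha_1),\ldots,A(\alpha_k))$ lies in the subring $\cR_0\subseteq\cR$ given by $\cR_0=\bigcup_n\CC[x](\!(y^{-1/n})\!)[[U^{1/n}]]$, and
$$\xi_h(U)=y^{\kappa_0(g-1)}\,Z_h\big(C;A(\alpha_1),\ldots,A(\alpha_k)\big)\big|_{x=1}.$$
\end{thm}

\begin{proof}
Each power of $U$ involves finitely many stacks $J'$. By Proposition \ref{prop:limit}, Lemma \ref{lem:reg} and \eqref{eq:exp}, it is enough to show that
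\begin{equation}\label{eq:sum}
Z_h=\sum_{J'}U^{m}\,y^{\sum_p\kappa(u_p)}\,\chi_y\big(J',\CC[\Omega/\nu]\otimes\cE(x)\big),
\end{equation}
where $m$ is the total order of the jets in $J'$.

By the K\"unneth formula, $\Sym^lR\Gamma_c(C-S,R_j)$ is the compactly supported cohomology of $\Sym^l(C-S)$ with coefficients in a sheaf. Its stalk at the divisor $\sum l_pp$ is $\bigotimes_p\Sym^{l_p}R_j$. Stratify the product over $j$ of these symmetric powers by the multiplicities. This turns $\cE(x)$ into a sum over configurations of additional distinct points, each carrying a coefficient $\bigotimes_j\Sym^{l_j}R_j$.

Next, sum $\CC[\Omega/\nu]$, tensored with these coefficients, over all the $\Gamma$-torsors. The result is $H^0$ of the space of maps $\Sigma\to\cT_h$ with boundary values $\partial u$, with the same coefficients. By base change, this is the space $W$ in which each $p\in S$ has the label $\gamma\mapsto\mathcal K_{\gamma,u_p}$ and each additional point has the label $\iota_*(\bigotimes_j\Sym^{l_j}R_j)$.

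Finally, take compactly supported cohomology along the fibres of the map from $J$ to the configuration space. These fibres are products of stacks $\cY$, and the group of changes of coordinate is homotopy equivalent to the group of rotations. The functor $W$ is exact in each label. So this step replaces the label of each $p\in S$ by $A(\cY)$. The right side of \eqref{eq:sum} has now become the definition of $Z_h$.
\end{proof}

\section{The Frobenius formula}\label{sec:frob}

We are ready to prove the main result. Let $r=\sum_hr(\cT_h)$, where $h$ runs over the elements of nilpotent type modulo the Weyl group of $K$.

\begin{thm}\label{thm:main}
There exist a set $I$ with $|I|\leq r$, and elements $\Theta_\rho\neq0$ and $P_\rho(\alpha)$ of $\overline{\QQ(y)}$, for $\rho\in I$ and $\alpha\in\ft$, such that
$$\chi_y\big(M(\Sigma_g,Q)\big)=\sum_{\rho\in I}\Theta_\rho^{\,g-1}\prod_{j=1}^kP_\rho(\alpha_j)$$
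for all $g\geq2$ and all generic $Q$. For $s=1$ and $\zeta=1$, this is also the genus of the moduli space of flat connections. The right side is the value on $(\Sigma_g,Q)$ of a monoidal semisimple TQFT over $\overline{\QQ(y)}$.
\end{thm}

\begin{proof}
Let $\mathsf S$ be the commutative semigroup of the formal monomials $\eta^{g-1}[\alpha_1]\cdots[\alpha_k]$ with $g\geq2$ and $k\geq1$. The weights are not required to be generic. Fix $h$ of nilpotent type such that $H$ has a finite character group. By Corollary \ref{cor:trace} and Theorem \ref{thm:local}, the assignment
$$\eta^{g-1}[\alpha_1]\cdots[\alpha_k]\longmapsto y^{\kappa_0(g-1)}Z_h\big(C;A(\alpha_1),\ldots,A(\alpha_k)\big)$$
is a function $\mathsf S\to\cR_0$ of rank at most $r(\cT_h)$.

Setting $x=1$ is a ring homomorphism on $\cR_0$, and it turns this function into $\xi_h(U)$. By Lemma \ref{lem:HN}, each $\xi_h(U)$ is a finite sum of powers of $U$ with coefficients in $\QQ(y)$. So we may also set $U=1$. We conclude that $\xi_h(1):\mathsf S\to\QQ(y)$ has rank at most $r(\cT_h)$. For all the other $h$, we have seen that $\chi_y(F_{h,d})=0$.

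By Lemma \ref{lem:pseudo}, the function $\sum_h\xi_h(1)$ is a sum of at most $r$ non-zero multiplicative functions $\rho:\mathsf S\to\overline{\QQ(y)}$. For each of them, choose $\sigma\in\mathsf S$ with $\rho(\sigma)\neq0$ and set
$$\Theta_\rho=\rho(\eta\sigma)/\rho(\sigma),\qquad P_\rho(\alpha)=\rho([\alpha]\sigma)/\rho(\sigma).$$
Multiplying a monomial by $\sigma^{g-1+k}$, we see that $\rho(\eta^{g-1}[\alpha_1]\cdots[\alpha_k])=\Theta_\rho^{g-1}\prod_jP_\rho(\alpha_j)$. Applied to $\sigma$ itself, this shows that $\Theta_\rho\neq0$. For generic $Q$, Proposition \ref{prop:BB} identifies $\sum_h\xi_h(1)$ with the genera in the statement.

The TQFT is the one attached to the Frobenius algebra $\overline{\QQ(y)}{}^{\,I}$ whose counit takes the value $\Theta_\rho^{-1}$ on the idempotent of $\rho$. A handle acts as multiplication by $(\Theta_\rho)_\rho$, and we let a puncture of weight $\alpha$ act as multiplication by $(P_\rho(\alpha))_\rho$.
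\end{proof}

\begin{cor}\label{cor:rec}
For generic weights, the sequence $\chi_y(M(\Sigma_g,Q))$, $g\geq2$, satisfies a linear recurrence of order at most $r$ over $\QQ(y)$, which does not depend on $Q$. The Euler characteristics satisfy such a recurrence over $\QQ$.
\end{cor}

\begin{proof}
Distinct multiplicative functions are linearly independent, and the sum of the $\rho$ takes values in $\QQ(y)$. Hence the family of the $\rho$ is Galois invariant, and $\prod_\rho(z-\Theta_\rho)\in\QQ(y)[z]$. This polynomial gives the recurrence. For the last claim, rescale it so that its coefficients are coprime polynomials in $y$, and set $y=1$.
\end{proof}

For a real form, $M(\Sigma_g,Q)$ is homeomorphic to the real character variety with the prescribed elliptic holonomies \cite{BGM}. The last claim is then a purely topological statement.

We finish with some contributions that can be computed directly from Proposition \ref{prop:limit}. We take $s=1$, $\zeta=1$ and $G$ simply connected, with degrees $d_1,d_2,\ldots$. Recall that
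$$\sum_m\chi_y(\Sym^mC)U^m=\big((1-U)(1-yU)\big)^{g-1}.$$
Recall also that the stack of $G$-bundles has genus $B_G^{\,g-1}$, where $B_G=\prod_i(1-y^{d_i-1})(1-y^{d_i})$. Thus the zero orbit contributes a single term, with $\Theta=y^{\dim G}B_G$.

\begin{ex}
Let $G=\mathrm{SL}_2(\CC)$. Suppose that $k'$ holonomies are non-central, and let $\varepsilon=\pm1$ be the product of the central ones. For the regular orbit, $X_d$ is a $\mu_2$-gerbe over an \'etale cover of $\Sym^mC$ of degree $4^g$. If $k'=0$, the values of $m$ that occur are those with $(-1)^m=\varepsilon$. A non-central puncture has two possible isotropies in $L$, and they give opposite parities of $m$. Therefore, for generic $Q$,
$$\chi_y\big(M(\Sigma_g,Q)\big)=\big(y^3(1-y)(1-y^2)\big)^{g-1}(y+y^2)^{k'}+2\,\varepsilon\,\delta_{k',0}\,\big(8y^3(1+y)\big)^{g-1}.$$
This is a theory of rank three. For $g=2$, $k'=0$ and $\varepsilon=-1$, the two terms are $y^3$ times the genera of the two classical fixed components: an intersection of two quadrics in $\mathbb P^5$, and a curve of genus $17$.
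\end{ex}

\begin{ex}
Let $G=\mathrm{Sp}_{2n}(\CC)$ with $n\geq2$, and take the minimal nilpotent orbit. Then $L=\CC^*\times\mathrm{Sp}_{2n-2}(\CC)$ and $V=\CC$. The stack $X_d$ is the product of a stack as in the previous example and a stack of $\mathrm{Sp}_{2n-2}$-bundles. Now $a(d)$ increases by $n-1$ with each zero of $\varphi$. This orbit contributes the two values
$$\Theta_\pm=4\,y^{n(2n+1)}(1\mp y^{n-1})(1\mp y^n)\prod_{i=1}^{2n-2}(1-y^i),$$
each of them twice. The local factor attached to $\Theta_+$ is a sum, over the isotropies in $L$, of terms that are positive for $y>0$. So, in contrast with the regular orbit of $\mathrm{SL}_2(\CC)$, this orbit contributes for every choice of the holonomies.
\end{ex}

\end{document}
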